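# A short proof that bold homology categorifies connected domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Caputi, Celoria and Collari on bold homology states that it is functorial under injective graph maps, and that its Euler characteristic is the connected domination polynomial at $-1$. They also show that the bold complex is quasi-isomorphic to its subcomplex of connected dominating sets. We prove both theorems directly from the definition, using the formula for the boundary of a cone in place of poset homology and discrete Morse theory. The proof gives an explicit deformation retraction over any commutative ring, and it repairs a step in the original proof of functoriality.

## 1. Statements and previous work

Let $G$ be a finite simple graph with vertex set $V$, and let $R$ be a commutative ring. A set $K\subseteq V$ *dominates* a vertex $v$ if it meets $N[v]$, the set consisting of $v$ and its neighbours. A *connected dominating set* dominates every vertex and induces a connected subgraph. The connected domination polynomial is $D^c_G(q)=\sum_K q^{|K|}$, summed over these sets.

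Celoria's *bold complex* $\mathcal C(G)$ ([1, §8], [2, §4.1]) is the free $R$-module on the pairs $(T,K)$, where $T\subseteq V$ and $K$ is the vertex set of a component of $G-T$. In the language of those papers, $T$ is the set of vertices coloured $0$. The pair $(T,K)$ has degree $|V\setminus T|$, and
$$d(T,K)=\sum_{t\in T}\pm\,(T\setminus\{t\},K_t),$$
where $K_t$ is the component of $G-(T\setminus\{t\})$ containing $K$. The signs are specified in §2. The homology of this complex is the *bold homology* $\mathbb H(G)$.

If $K$ dominates every vertex, then it is the only component of $G-T$, so $K=V\setminus T$. These generators therefore correspond to the connected dominating sets, graded by size. Since $d$ only enlarges components, they span a subcomplex $\mathcal D(G)$.

The first theorem below is the main result of [2]. The second is its chain-level strengthening.

**Theorem A** ([2, Theorem 1.2]). *Bold homology is a functor from graphs and injective graph homomorphisms to graded $R$-modules. Its Euler characteristic is $D^c_G(-1)$.*

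For the Euler characteristic we take $R$ to be a field or any integral domain, so that the homology modules have ranks.

**Theorem B** (cf. [2, Theorem 1.3]). *Over every $R$, the subcomplex $\mathcal D(G)$ is a deformation retract of $\mathcal C(G)$. In particular, the inclusion is a quasi-isomorphism.*

### The known proofs

In [2], functoriality is obtained by identifying überhomology with a poset homology, developing a notion of coloured simplicial map, and applying a functoriality theorem of Chandler [3, Corollary 7.15]. The Euler characteristic is computed by a double count due to F. Petrov [2, Proposition 4.6].

The quasi-isomorphism is proved in [2, §4.3] with algebraic Morse theory, set up over a field. One partitions the generators into Boolean lattices and chooses an acyclic matching on each. A patching lemma shows that the union of the matchings is acyclic. One then applies the main theorem of algebraic Morse theory and identifies the Morse differential.

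Later papers relate bold homology to the Mayer–Vietoris spectral sequence [4] and to the double homology of moment-angle complexes [5, 6]. For double homology, functoriality under inclusions on a fixed vertex set is in [7, §4], where the obstruction caused by adding vertices is also noted. I know of no other proof of Theorem A or Theorem B.

### What is new

1. **Functoriality is a substitution of symbols.** We push forward the deleted vertices, so that new vertices get colour $1$. Switching the colours in this way is mentioned at the end of [2, §3], and set aside because it shifts the degree. One cone shows that the shift is harmless. This replaces all the poset homology machinery, and avoids a step of [2] that fails as written (§5.1).

2. **The retraction is a product of one operator per vertex.** Domination is the conjunction of the conditions "$K$ dominates $v$", and one cone imposes each condition. There is no matching to prove acyclic and no Morse differential to identify.

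The counting step in Theorem A was already short. We write Petrov's cancellation as an involution and claim no new idea for it. The complete proofs occupy §§2–4 and use no quoted results.

## 2. Notation and the cone identity

Order $V$. For a list $T=t_1\dots t_k$ of vertices and a vertex $x$ not in the list, let $K(T,x)$ be the component of $x$ in $G-T$. If $t_1<\dots<t_k$, write
$$[T\mid x]=(T,K(T,x)).$$
Extend the symbol to all lists by making it alternating: it changes sign when two entries are exchanged, and is zero when two entries are equal. The vertex $x$ may be moved along any path that avoids $T$ without changing the symbol.

Let $T_i$ be the list $T$ with its $i$-th entry omitted. With the usual simplicial signs, the differential is
$$d[T\mid x]=\sum_i(-1)^{i-1}[T_i\mid x]. \tag{1}$$
As for oriented simplices, (1) holds for all lists, and $d^2=0$. Applying (1) to the list $vT=v\,t_1\dots t_k$, for any $v\ne x$, gives the **cone identity**
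$$d[vT\mid x]+\sum_i(-1)^{i-1}[vT_i\mid x]=[T\mid x]. \tag{2}$$

*On the signs.* The definition in [2] allows any signs that make the squares of the cube of subsets of $V$ anticommute. The ratio of two such choices has product $1$ around every square. Hence its product along a descending path from $V$ to $T$ depends only on $T$. Multiplying each $(T,K)$ by this sign identifies the two complexes and preserves $\mathcal D(G)$, so (1) loses no generality.

## 3. Proof of Theorem A

**Functoriality.** For an injective homomorphism $f\colon G\to H$, put
$$f_\#[T\mid x]=[fT\mid fx].$$
This is well defined, because $f$ sends a path avoiding $T$ to a path avoiding $fT$. It commutes with $d$ by (1), and it respects identities and composition. So the induced maps $f_*\colon\mathbb H(G)\to\mathbb H(H)$ form a functor.

It remains to check that $f_*$ preserves degree. This is clear if $f$ is onto on vertices. Otherwise choose a vertex $w$ of $H$ outside the image, and put
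$$s[T\mid x]=[w\,fT\mid fx].$$
This is well defined, because the image of every path also avoids $w$. Identity (2) says that $ds+sd=f_\#$. Thus $f_*=0$, which preserves degree.

**Euler characteristic.** If $K$ is not dominating, let $v$ be the first vertex it does not dominate. Deleting or restoring $v$ leaves $K$ a component, so we may pair $(T,K)$ with $(T\,\triangle\,\{v\},K)$. Paired generators have degrees of opposite parity, and the unpaired generators are the connected dominating sets. Hence
$$\chi(\mathbb H(G))=\chi(\mathcal C(G))=D^c_G(-1).\qquad\blacksquare$$

## 4. Proof of Theorem B

For $v\in V$, let $\mathcal D_v$ be spanned by the generators $(T,K)$ in which $K$ dominates $v$. It is a subcomplex, since $d$ only enlarges components, and $\mathcal D(G)=\bigcap_v\mathcal D_v$. Define
$$h_v[T\mid x]=\begin{cases}0&\text{if $K(T,x)$ dominates $v$,}\\ [vT\mid x]&\text{otherwise,}\end{cases}
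\qquad\qquad p_v=1-dh_v-h_vd .$$

In the second case $v\notin K(T,x)$, so $K(vT,x)=K(T,x)$. Thus $h_v$ is well defined and preserves every $\mathcal D_u$. It also vanishes on $\mathcal D_v$. Consequently $p_v$ is a chain map that is homotopic to the identity, preserves every $\mathcal D_u$, and fixes $\mathcal D_v$ pointwise.

**Claim.** *The image of $p_v$ lies in $\mathcal D_v$.*

We need only consider a generator $[T\mid x]$ outside $\mathcal D_v$. Then $x\neq v$, and (2) gives
$$p_v[T\mid x]=\sum_i(-1)^{i-1}\big([vT_i\mid x]-h_v[T_i\mid x]\big).$$
The $i$-th term is zero unless $K(T_i,x)$ dominates $v$, in which case it is $\pm[vT_i\mid x]$. In that case take a shortest path in $G-T_i$ from $x$ to $N[v]$. This path avoids $v$, because a path from $x$ must reach a neighbour of $v$ before it reaches $v$. Hence $[vT_i\mid x]\in\mathcal D_v$, which proves the claim.

Now write $V=\{v_1,\dots,v_n\}$ and put
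$$r=p_{v_n}\cdots p_{v_1}.$$
The factor $p_{v_i}$ maps into $\mathcal D_{v_i}$ and the later factors preserve it, so $r$ maps into $\mathcal D(G)$. Every factor fixes $\mathcal D(G)$ pointwise and is homotopic to the identity, so the same holds for $r$. Thus $r$ is a deformation retraction onto $\mathcal D(G)$. $\blacksquare$

Theorem B also gives the Euler characteristic at once, without the pairing in §3.

The cone identity is classical. Indexing the complex by deleted vertices corresponds to the anti-star cover of [4]. The observation that reaching $N[v]$ does not depend on $v$ itself has an edge analogue in Grinberg's treatment of Elser's sum [8].

## 5. Complements

Nothing in this section is needed for Theorems A and B.

### 5.1. The original induced maps

For maps that are bijective on vertices, $f_\#$ is the map induced on components, as in [2], with the signs that reconcile the two vertex orders.

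When vertices are added, the proof of [2, Theorem 3.7] colours them $0$ and extends the coefficient functor by zero. The map that the inclusion then induces is not a chain map in general. For example, include the one-vertex graph $\{a\}$ in the edge $ab$. The only generator of the source is a cycle. It is sent to $\pm[b\mid a]$, but
$$d[b\mid a]=[\varnothing\mid a]\neq0 .$$
Section 3 shows that the statement of Theorem A is nevertheless correct.

### 5.2. The zero maps are forced

Our functor sends every map that adds vertices to zero. The next proposition shows that no other construction can avoid this, apart from the inclusions of a single vertex in a single edge.

**Proposition.** *Let $F$ be any functor from connected graphs and injective homomorphisms to $R$-modules, with $F(G)=\mathbb H(G)$ for all $G$. If $f\colon G\to H$ is not onto on vertices and $H$ has at least three vertices, then $F(f)=0$.*

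*Proof.* Regard $G$ as a subgraph of $H$. Since $H$ is connected, we can enlarge $G$ inside $H$ by one new vertex and one edge joining it to $G$. Do this once, or twice if $G$ is a single vertex. Then $f$ factors through a connected graph $L$ with at least three vertices and a leaf $w$.

Let $u$ be the neighbour of $w$ in $L$. A connected dominating set omitting $u$ would contain $w$, and hence equal $\{w\}$, which does not dominate a third vertex. So every connected dominating set contains $u$, and it remains connected and dominating when $w$ is removed.

Therefore $[T\mid u]\mapsto[wT\mid u]$ is an operator on $\mathcal D(L)$, and by (2) it is a contraction. Theorem B gives $\mathbb H(L)=0$, which recovers [2, Proposition 5.2]. Hence $F(f)$ factors through zero. $\blacksquare$

### 5.3. Functoriality of the full überhomology

The two formulas of §3 also prove [2, Theorem 1.1]: überhomology is functorial in injective simplicial maps and in the coefficient ring.

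We recall the definition in our notation. Let $X$ be a finite simplicial complex with vertex set $V$, and let $T\subseteq V$. On the oriented simplicial chains of $X$, let $\partial_T$ be the part of the boundary that removes vertices outside $T$. Its homology $M_T$ is bigraded by the dimension of a simplex $\sigma$ and by its weight $|\sigma\cap T|$.

The über complex is $\bigoplus_T M_T$, with $M_T$ in degree $|V\setminus T|$. Write $[T\mid z]$ for the class of a $\partial_T$-cycle $z$, again alternating in $T$. Let $\pi_t$ kill the simplices containing $t$ and fix the others. The differential is
$$d[T\mid z]=\sum_i(-1)^{i-1}[T_i\mid \pi_{t_i}z].$$

An injective simplicial map $f\colon X\to Y$ satisfies
$$f\partial_T=\partial_{fT}f,\qquad f\pi_t=\pi_{ft}f.$$
Hence $f_\#[T\mid z]=[fT\mid fz]$ is well defined and commutes with $d$. It preserves dimension and weight, and respects identities and composition. If $f$ is onto on vertices, it also preserves degree.

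If instead $w$ is a vertex of $Y$ outside the image, then no simplex $f\sigma$ contains $w$, so
$$f\partial_T=\partial_{fT\cup\{w\}}f,\qquad \pi_wf=f.$$
Hence $s[T\mid z]=[w\,fT\mid fz]$ is well defined, and $ds+sd=f_\#$ as before. So $f_*=0$.

In both cases $f_*$ preserves all three gradings. Finally, applying a ring homomorphism to the coefficients of $z$ commutes with $\partial_T$, $\pi_t$ and $f$. This gives functoriality in both variables. $\blacksquare$
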